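\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\uu}{\mathrm{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
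\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\BO}{B\mathrm{O}}
\newcommand{\BPL}{B\mathrm{PL}}

\title[Conjugates of a homogeneous space]{The topology of the conjugates of a homogeneous space\\ of a linear algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a homogeneous space of a connected linear algebraic group $G$ over $\C$, and let $\tau\in\Aut(\C)$.
Borovoi and Demarche proved that if $\pi_1(X)$ is abelian, then it is canonically isomorphic to $\pi_1(\tau X)$.
We show that this invariance does not extend to the space itself, and that it fails separately at each level.
With cyclic fundamental group, $X$ and $\tau X$ can be homotopy inequivalent,
homotopy equivalent but not homeomorphic, homeomorphic but not diffeomorphic, or diffeomorphic but not isomorphic.
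For $G$ with simple factors of type $A$ or $C$, we determine the finite fundamental groups that force all conjugates
to have the same topology: they are the groups of order $1,2,3,4$ or $6$.
We also show that $\Aut(\C)$ acts faithfully on the isomorphism classes of simply connected homogeneous spaces.

\bigskip
\noindent{\scshape R\'esum\'e.}
Deux espaces homog\`enes conjugu\'es, de groupe fondamental cyclique, peuvent avoir des types d'homotopie distincts,
\^etre homotopiquement \'equivalents sans \^etre hom\'eomorphes, hom\'eomorphes sans \^etre diff\'eomorphes,
ou diff\'eomorphes sans \^etre isomorphes.
En types $A$ et $C$, les seuls groupes fondamentaux finis qui imposent la m\^eme topologie \`a tous les conjugu\'es
sont ceux d'ordre $1,2,3,4$ ou $6$.
Le groupe $\Aut(\C)$ agit fid\`element sur les classes d'isomorphisme d'espaces homog\`enes simplement connexes.
\end{abstract}

\maketitle

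\section{Introduction}

Serre \cite{Se} discovered that an automorphism of $\C$ can change the fundamental group of a complex variety.
Further non-homeomorphic conjugates were found by Abelson \cite{Ab}, Reed \cite{Re}, Charles \cite{Ch},
Milne and Suh \cite{MS} and, in the simply connected case, Schreieder \cite{Sch}.
Homogeneous spaces of linear algebraic groups are much more rigid.
Borovoi and Demarche \cite{BD} defined their fundamental group algebraically when it is abelian,
and deduced that conjugation then preserves it.
Under additional hypotheses they also computed $\pi_2$ from root data.
Borovoi and Cornulier \cite{BC} showed that a nonabelian fundamental group can change.
In this article we keep the fundamental group fixed and study what happens to the space.

\begin{subsec}
A \emph{homogeneous space} is a variety $X=G/H$, where $G$ is a connected linear algebraic group over $\C$
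and $H$ is a closed subgroup. Topological terms refer to the manifold $X(\C)$.
For $\tau\in\Aut(\C)$, the conjugate variety is $\tau X=\tau G/\tau H$.
We define $\chi_n(\tau)\in(\Z/n)^\times$ by $\tau\zeta=\zeta^{\chi_n(\tau)}$ for $\zeta\in\mu_n$.

Suppose that $\pi_1(X)$ is abelian. Do $X$ and $\tau X$ have the same homotopy type? Are they homeomorphic?
Are they isomorphic varieties? These three questions are recorded, as a comment, in the \TeX\ source of \cite{BD}.
Each has a negative answer, even when the preceding one has a positive answer for the pair considered.
\end{subsec}

\begin{theorem}[Theorems \ref{t:finite-bis}, \ref{t:five}, \ref{t:seven} and \ref{t:torelli-bis}]\label{t:main}
Each of the following occurs for some homogeneous space $X$ and some $\tau\in\Aut(\C)$:
\begin{enumerate}[\upshape(a)]
\item $\pi_1(X)=\Z/5$, and $X$ and $\tau X$ are not homotopy equivalent;
\item $\pi_1(X)=\Z/5$, and $X$ and $\tau X$ are homotopy equivalent but not homeomorphic;
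\item $\pi_1(X)=\Z/7$, and $X$ and $\tau X$ are homeomorphic but not diffeomorphic;
\item $\pi_1(X)=1$, and $X$ and $\tau X$ are diffeomorphic but not isomorphic.
\end{enumerate}
In {\upshape(a)}, {\upshape(b)} and {\upshape(c)} the variety $X$ is affine.
\end{theorem}

Thus conjugation can produce an exotic smooth structure on a homogeneous space.
Assertion (a) is a special case of a result that holds for every finite group.

\begin{theorem}[Theorem \ref{t:finite-bis}]\label{t:finite}
Let $\pi$ be a finite group of order $n$. There is an affine homogeneous space $X=\SL_N/H$,
all of whose conjugates have fundamental group $\pi$, such that $\sigma X$ and $\tau X$ are homotopy equivalent
if and only if $\chi_n(\sigma)=\pm\chi_n(\tau)$.
\end{theorem}

For $n\ge3$ this gives $\varphi(n)/2$ homotopy types, where $\varphi$ is Euler's function.
No homogeneous space of $\SL_N$ with this fundamental group can give more.

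\begin{theorem}[Theorem \ref{t:positive-bis}]\label{t:positive}
Let $X=G/H$ have a finite fundamental group of order $n$. Assume one of the following:
\begin{enumerate}[\upshape(i)]
\item every simple factor of $G$ is of type $A$ or $C$;
\item $n=1$, and $G$ has no simple factor of type $E$.
\end{enumerate}
If $\chi_n(\tau)=\pm1$, then $X$ and $\tau X$ are diffeomorphic.
\end{theorem}

Since $(\Z/n)^\times=\{\pm1\}$ exactly for $n=1,2,3,4,6$, we obtain a classification.

\begin{corollary}\label{c:classification}
For a finite group $\pi$, consider the homogeneous spaces with fundamental group $\pi$
of groups whose simple factors are of type $A$ or $C$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item each of them is diffeomorphic to all its conjugates;
\item each of them is homotopy equivalent to all its conjugates;
\item $\pi$ has order $1,2,3,4$ or $6$.
\end{enumerate}
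\end{corollary}

An infinite abelian fundamental group need not give any bound on the number of homotopy types.

\begin{theorem}[Theorem \ref{t:Z2-bis}]\label{t:Z2}
For every $n\ge2$ there is an affine homogeneous space $X$ of $\SL_{n+1}\times\Gm^2$ with $\pi_1(X)=\Z^2$
such that the graded rings $H^*(\sigma X,\Z)$ and $H^*(\tau X,\Z)$ are isomorphic
if and only if $\chi_n(\sigma)=\pm\chi_n(\tau)$.
\end{theorem}

The isomorphism class, finally, can detect every automorphism of $\C$.

\begin{theorem}[Theorem \ref{t:torelli-bis}]\label{t:torelli}
To each set $P$ of five points of $\PP^1(\C)$ one can attach a simply connected homogeneous space $X_P$ of $\SL_2^5$,
of dimension $11$, with $\tau X_P\cong X_{\tau P}$. All the $X_P$ are diffeomorphic.
The varieties $X_P$ and $X_{P'}$ are isomorphic if and only if $P$ and $P'$ are projectively equivalent.
In particular, $\Aut(\C)$ acts faithfully on the set of their isomorphism classes.
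\end{theorem}

\begin{subsec}
Several ideas in the proofs have earlier sources.
Twisting group-theoretic data by the cyclotomic character is the mechanism of \cite{BC};
here the twist appears in $H^3(\pi_1,\pi_2)$, in the cup product, or in the tangent bundle.
Postnikov invariants were used to distinguish conjugate varieties in \cite{Ab}.
The main point is to prevent an automorphism of $\pi_1$ or $\pi_2$ from undoing the twist.
We achieve this with a quadratic form on $\pi_2$ having no unwanted isometries,
in the spirit of the quadratic $2$-type of \cite{HK}.
The homotopy equivalences in Theorem \ref{t:main}(b),(c) are elementary instances of the Galois symmetry
behind the Adams conjecture \cite{Su}, and (c) rests on Milnor's $7$-torsion phenomenon \cite{Mi}.
The degree estimate used for Theorem \ref{t:torelli} follows Nagata's method \cite{Na}.

We do not decide whether a simply connected homogeneous space of a group with a factor of type $E$
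is homotopy equivalent to all its conjugates.
Nor do we decide whether Corollary \ref{c:classification} holds without the restriction on the type.
\end{subsec}

\begin{notations}
For a linear algebraic group $G$ we write $G^0$ for its identity component and $G^\uu$ for its unipotent radical.
The \emph{simple factors} of a connected $G$ are those of $G/G^\uu$.
Reductive groups need not be connected.
A representation $V$ of $G$ gives a representation $\tau V$ of $\tau G$.
A \emph{$\pi$-lattice} is a $\Z\pi$-module that is free of finite rank over $\Z$.
Complex conjugation induces a diffeomorphism between a smooth variety and its complex conjugate;
this accounts for the signs in the statements above.
\end{notations}

The article is organized as follows.
Theorem \ref{t:positive} is proved in \S\,\ref{s:positive}.
In \S\,\ref{s:aux} we construct the auxiliary lattices and representations needed in \S\S\,\ref{s:finite} and \ref{s:smooth}.
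Theorems \ref{t:finite} and \ref{t:Z2} are proved in \S\,\ref{s:finite} and \S\,\ref{s:infinite}.
In \S\,\ref{s:smooth} we prove Theorem \ref{t:main}(b),(c), and in \S\,\ref{s:iso} we prove Theorem \ref{t:torelli}.

\section{Diffeomorphic conjugates}\label{s:positive}

In this section we prove Theorem \ref{t:positive}.
We first extend to reductive groups the fact that the characters of a finite group of order $n$ take values in $\Q(\mu_n)$.

\begin{proposition}\label{p:brauer}
Let $R$ be a reductive group with $n$ components, and suppose that $\chi_n(\tau)=1$.
There is an isomorphism of algebraic groups $\phi\colon R\to\tau R$
such that $\phi^*(\tau V)\cong V$ for every representation $V$ of $R$.
\end{proposition}

\begin{proof}
It suffices to find a $\tau$-semilinear automorphism $s$ of $R(\C)$ such that
\begin{equation}\label{e:trace}
\tr(s(r)\,|\,V)=\tau\bigl(\tr(r\,|\,V)\bigr)\qquad\text{for all $r$ and $V$.}
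\end{equation}
Indeed, $\phi=\tau\circ s^{-1}$ is then algebraic, and $\phi^*(\tau V)$ has the same character as $V$.

Choose a pinning of $R^0$, with maximal torus $T$, and let $Z$ be the center of $R^0$.
The stabilizer of the pinning in $R$ is an extension of $\pi=R/R^0$ by $Z$.
By \cite[Lemme 5.11]{BS} it contains a finite subgroup $F$ mapping onto $\pi$. Put $A=F\cap Z$.
The pinning defines a split $\Q$-form of $R^0$, and hence a $\tau$-semilinear automorphism $s_0$ of $R^0(\C)$.
This automorphism commutes with conjugation by $F$, and it acts on $T[m]$ by the exponent $\chi_m(\tau)$.
Let $k=1+jn$ be an integer representing $\chi_{|F|}(\tau)$.

Choose a set-theoretic section $x\mapsto\tilde x$ of $F\to\pi$, and define the transfer
\[
\nu(f)=\prod_{x\in\pi}f\,\tilde x\,\bigl(\widetilde{\bar fx}\bigr)^{-1}\in A\qquad(f\in F),
\]
where $\bar f$ is the image of $f$ in $\pi$.
Then $\nu(ff')=\nu(f)\cdot{}^f\nu(f')$, and $\nu(a)=a^n$ for $a\in A$.
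So $s_1(f)=\nu(f)^jf$ is an endomorphism of $F$.
It agrees with $s_0$ on $A$, and $s_1(f)$ acts on $R^0$ in the same way as $f$.
Therefore
\[
s(rf)=s_0(r)s_1(f)\qquad(r\in R^0,\ f\in F)
\]
is a well-defined $\tau$-semilinear automorphism of $R(\C)$.

Fix $f\in F$, and let $m$ be the order of $\bar f$.
For a section of the form $\bar f^{\,i}x\mapsto f^i\tilde x$, with $0\le i<m$ and $x$ running through coset representatives,
we have $\nu(f)=(f^m)^{n/m}=f^n$.
Changing the section multiplies $\nu(f)$ by an element ${}^fa\cdot a^{-1}$ with $a\in A$.
Since $f^{k-1}\in A$, it follows that $s_1(f)=b^{-1}f^kb$ with $b=a^j\in Z$.
Let $t\in(T^f)^0$ have finite order $m'$, and let $k'$ represent $\chi_{m'|F|}(\tau)$. Then
\[
s(tf)=t^{k'}b^{-1}f^{k'}b=b^{-1}(tf)^{k'}b .
\]
This gives \eqref{e:trace} for $r=tf$.

After applying $\tau^{-1}$, both sides of \eqref{e:trace} are regular class functions.
They agree on $(T^f)^0f$, because torsion points are dense in a torus.
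It remains to recall why the conjugates of $(T^f)^0f$ are dense in $R^0f$.
No root is trivial on $(T^f)^0$, since $f$ fixes the sum of the positive coroots.
Hence, for general $t\in(T^f)^0$, the operator $1-\Ad(tf)$ is invertible on the sum of the root spaces.
Also $\Lie T=(1-\Ad f)\Lie T\oplus\Lie T^f$.
So the map $R^0\times(T^f)^0\to R^0f$, $(g,t)\mapsto gtfg^{-1}$, is submersive at $(1,t)$.
\end{proof}

\begin{theorem}\label{t:positive-bis}
Let $X=G/H$ have a finite fundamental group of order $n$.
Assume that all simple factors of $G$ are of type $A$ or $C$, or that $n=1$ and none is of type $E$.
If $\chi_n(\tau)=\pm1$, then $X$ and $\tau X$ are diffeomorphic.
\end{theorem}

\begin{proof}
Composing with complex conjugation, we may assume that $\chi_n(\tau)=1$.

Let $G'$ be the kernel of the map from $G$ to its largest torus quotient.
Then $X\to G/G'H$ is a fibration with connected fibers over a torus, so this torus is a point.
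We may therefore replace $G$ by the universal cover of $G'$.
Now $G=G^\uu\rtimes S$ with $S$ semisimple and simply connected, and $\pi_0(H)=\pi_1(X)$.
By \cite{Mo1} we may assume that $H=H^\uu\rtimes R$ with $R\subset S$ reductive. The group $R$ has $n$ components.
We give $S$ its split $\Q$-structure, so that $\tau R\subset S$.

Let $\phi\colon R\to\tau R$ be as in Proposition \ref{p:brauer}.
We claim that $\phi$ extends to an automorphism of $S$.
Every representation of $S$ is defined over $\Q$, so its pullbacks along $\phi$ and along the inclusion $R\subset S$ are isomorphic.
We treat each simple factor separately.
Two homomorphisms from a reductive group to $\SL_m$, $\mathrm{Sp}_{2m}$ or $\OO_m$ are conjugate in that group
if their standard representations are isomorphic (see \cite[\S\,2]{La}).
This settles types $A$ and $C$.
If $n=1$, then $R$ is connected, so a homomorphism $R\to\mathrm{Spin}_m$ is determined by its composite to $\mathrm{SO}_m$.
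Conjugation by $\OO_m$ then settles types $B$ and $D$.
For $G_2$ and $F_4$ we restrict to maximal compact subgroups and apply \cite{FHS}:
two elementwise conjugate homomorphisms from a connected compact group to a compact group of one of these types are conjugate.
This proves the claim.

Choose maximal compact subgroups $K\subset S$ and $C\subset R$ with $C\subset K$.
By Mostow's theorem \cite{Mo2}, $X$ is diffeomorphic to the vector bundle $K\times_CE$,
where $E=\Lie G/(\Lie K+\Lie H)$.
As a real representation of $C$,
\[
[E]=[\Lie S]-[\Lie K]-[\Lie R]+[\Lie C]+[\Lie G^\uu]-[\Lie H^\uu].
\]
So the diffeomorphism type of $X$ depends only on the pair $(S,R)$ and on the $R$-modules $\Lie G^\uu$ and $\Lie H^\uu$.
By the claim and Proposition \ref{p:brauer}, these data are isomorphic for $X$ and $\tau X$.
\end{proof}

\section{Auxiliary lattices and representations}\label{s:aux}

In this section $\pi$ is a finite group, $L$ is a $\pi$-lattice having $\Z\pi$ as a direct summand, and $M=L\oplus L$.
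Our aim is to build homogeneous spaces with $\pi_1=\pi$ and $\pi_2=M$ on which homotopy equivalences are tightly constrained.

\begin{lemma}\label{l:form}
There is a $\pi$-invariant positive definite quadratic form $q\colon M\to\Q$ whose isometry group is
$\OO(M,q)=\{\pm\gamma\mid\gamma\in\pi\}$.
\end{lemma}

\begin{proof}
Among the invariant positive definite rational forms, choose $q$ so that the finite group $\OO(M,q)$ has minimal order.
Let $q'$ be any invariant rational form.
For small rational $\varepsilon>0$ we have $\OO(M,q+\varepsilon q')\subset\OO(M,q)$.
Indeed, the elements of these groups stay bounded in $\End(M)$ as $\varepsilon\to0$,
and an element occurring for arbitrarily small $\varepsilon$ preserves $q$.
By minimality the inclusion is an equality. Thus every $\phi\in\OO(M,q)$ preserves every invariant form.

Choose an invariant positive definite bilinear form $b$ on $L$ for which the basis $\pi$ of the summand $\Z\pi$ is orthonormal.
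Then $\phi$ commutes with every $\pi$-endomorphism of $M_\Q$ that is self-adjoint for $b\oplus b$.
These include the two projections and the matrices
$\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$ with $a\in\End_\pi(L_\Q)$.
So $\phi=\psi\oplus\psi$, where $\psi$ commutes with $\End_\pi(L_\Q)$.
By the double centralizer theorem, $\psi$ is multiplication by some $x\in\Q\pi$.
Applying $\psi$ to $1\in\Z\pi\subset L$, we see that $x$ lies in $\Z\pi$ and has length $1$. Hence $x=\pm\gamma$.
\end{proof}

Fix such a form $q$. Let $T=M\otimes\C^\times$, and let $H$ be an extension of $\pi$ by $T$ inducing the given action on $M$.
We call a faithful representation $H\to\SL(V)=\SL_N$ \emph{adapted} if $T$ acts diagonally
and its weights $w_1,\dots,w_N\in M^*$ satisfy $\sum w_i^2\in\Q_{>0}\cdot q$.
A multiple of an adapted representation is adapted.

\begin{lemma}\label{l:adapted}
Adapted representations exist. If $H=T\rtimes\pi$, there is one in which $\pi$ acts by permutation matrices.
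\end{lemma}

\begin{proof}
Let $\mathcal B$ be a basis of $M^*$. For small rational $\varepsilon>0$, the form
$q-\varepsilon\sum_{w\in\mathcal B}\sum_{\gamma\in\pi}(\gamma w)^2$ is invariant and positive definite.
It is therefore a sum of squares of rational linear forms.
Averaging over $\pi$ and clearing denominators, we find a finite multiset $\mathcal S\supset\mathcal B$ in $M^*$
such that $\sum_{w\in\mathcal S}\sum_\gamma(\gamma w)^2$ is a positive multiple of $q$.
Take $U=\bigoplus_{w\in\mathcal S}\Ind_T^Hw$ and $V=U\oplus U^*$.
The kernel of $V$ is normal and meets $T$ trivially, so it centralizes $T$.
It is trivial because $\pi$ acts faithfully on $M$.
The last assertion holds in the natural basis of the induced representations.
\end{proof}

\begin{subsec}\label{ss:Y}
Given an adapted representation, put $Y=\SL_N/T$.
This is a simply connected affine variety on which $\pi=H/T$ acts freely by right translation, and $\pi_2(Y)=M$ as a $\pi$-module.
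If $\Sigma$ is a $4$-connected manifold with a $\pi$-action (possibly a point),
then $(Y\times\Sigma)/\pi$ has $\pi_1=\pi$ and $\pi_2=M$.
\end{subsec}

\begin{proposition}\label{p:rigid}
Consider two spaces of the form $(Y\times\Sigma)/\pi$, built from the same $(\pi,M,q)$ but possibly from different $H$, $V$ and $\Sigma$.
For every homotopy equivalence between them there is $\gamma\in\pi$
such that the induced map on $\pi_2$ is $\pm\gamma$ and the induced map on $\pi_1$ is conjugation by $\gamma$.
\end{proposition}

\begin{proof}
The Serre spectral sequence of $\SL_N\to Y\to BT$ shows that $H^2(Y,\Q)=M^*_\Q$.
It also shows that the kernel of $\Sym^2H^2(Y,\Q)\to H^4(Y,\Q)$ is spanned by $c_2(V)=-\frac12\sum w_i^2$, hence by $q$.
The same holds for $Y\times\Sigma$.
Lifting the equivalence to the universal covers, we see that the induced $\phi\in\GL(M)$ multiplies $q$ by a positive scalar.
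Comparing discriminants shows that this scalar is $1$. So $\phi=\pm\gamma$ by Lemma \ref{l:form}.
The automorphism $\alpha$ induced on $\pi_1$ satisfies $\phi(\delta m)=\alpha(\delta)\phi(m)$ for $\delta\in\pi$ and $m\in M$.
As $\pi$ acts faithfully on $M$, this gives $\alpha(\delta)=\gamma\delta\gamma^{-1}$.
\end{proof}

\section{The homotopy type: finite fundamental group}\label{s:finite}

In this section we prove Theorem \ref{t:finite}. The case $\pi=\Z/5$, $\chi_5(\tau)=2$ is Theorem \ref{t:main}(a).

\begin{theorem}\label{t:finite-bis}
Let $\pi$ be a finite group of order $n$. There is an affine homogeneous space $X=\SL_N/H$,
all of whose conjugates have fundamental group $\pi$, such that $\sigma X$ and $\tau X$ are homotopy equivalent
if and only if $\chi_n(\sigma)=\pm\chi_n(\tau)$.
\end{theorem}

\begin{proof}
Choose an exact sequence $0\to M_0\to P_2\to P_1\to P_0\to\Z\to0$ with $P_i$ free of finite rank over $\Z\pi$.
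Then $H^3(\pi,M_0)=\widehat H^0(\pi,\Z)=\Z/n$.
Put $L=\Z\pi\oplus M_0$ and $M=L\oplus L$, and choose $c\in H^3(\pi,M)$ of order $n$.
Choose $q$ as in Lemma \ref{l:form}.

The exponential sequence $0\to M\to M\otimes\C\to T\to1$ gives $H^2(\pi,T)\cong H^3(\pi,M)$.
Let $H$ be the extension of $\pi$ by $T$ corresponding to $c$.
As $nc=0$, there are lifts $h_\gamma\in H$ of the elements $\gamma\in\pi$ such that
\[
h_\gamma h_\delta=e(\gamma,\delta)\,h_{\gamma\delta},\qquad e(\gamma,\delta)\in T[n].
\]
Embed $H$ in $\SL_N$ by an adapted representation, and put $X=\SL_N/H=Y/\pi$. It is affine because $H$ is reductive.

The classifying map $X\to BH$ has the $2$-connected fiber $\SL_N(\C)$, so $X$ and $BH$ have the same $2$-type.
The fibration $BH\to B\pi$ has fiber $BT=K(M,2)$.
It is induced from the fibration of the finite extension defined by $e$, by means of the Bockstein map $K(T[n],1)\to K(M,2)$.
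Thus the first Postnikov invariant of $X$ is $c$, up to a universal sign that we ignore.

Now $\tau X=\SL_N/\tau H$. Since $T$ is diagonal, $\tau T=T$, and its cocharacters and weights are fixed by $\tau$.
The elements $\tau(h_\gamma)$ identify $\tau H/T$ with $\pi$ and induce the original action on $M$.
The representation $\tau H\to\SL_N$ is therefore adapted to the same form $q$.
The cocycle of $\tau H$ is $\tau(e)=e^{\chi_n(\tau)}$. Hence
\begin{equation}\label{e:k}
\text{the first Postnikov invariant of $\tau X$ is }\ \chi_n(\tau)\,c\in H^3(\pi,M).
\end{equation}

A homotopy equivalence $\sigma X\to\tau X$ must match these invariants.
By Proposition \ref{p:rigid} it acts on $(\pi,M)$ as an inner automorphism followed by $\pm1$ on $M$.
Inner automorphisms act trivially on group cohomology.
So $\chi_n(\sigma)c=\pm\chi_n(\tau)c$, that is, $\chi_n(\sigma)=\pm\chi_n(\tau)$.
The converse is Theorem \ref{t:positive-bis}, applied to $\sigma X$ and $\tau\sigma^{-1}$.
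\end{proof}

\section{The homotopy type: infinite fundamental group}\label{s:infinite}

\begin{subsec}
Let $n\ge2$ and $\zeta=\exp(2\pi i/n)$.
In $\GL_n$, let $a=\diag(1,\zeta,\dots,\zeta^{n-1})$, and let $b$ be the cyclic permutation matrix with $ab=\zeta ba$.
Embed the group $H=\C^\times\langle a,b\rangle$ in $G=\SL_{n+1}\times\Gm^2$ by
\[
h=za^ib^j\ \longmapsto\ \bigl(\diag(h,\det h^{-1}),\ \zeta^i,\ \zeta^j\bigr).
\]
The homogeneous space $X=G/H$ is affine and is defined over $\Q(\zeta)$.
\end{subsec}

\begin{theorem}\label{t:Z2-bis}
All conjugates of $X$ have fundamental group $\Z^2$.
The graded rings $H^*(\sigma X,\Z)$ and $H^*(\tau X,\Z)$ are isomorphic if and only if $\chi_n(\sigma)=\pm\chi_n(\tau)$.
\end{theorem}

\begin{proof}
If $\chi_n(\sigma)=\pm\chi_n(\tau)$, the two varieties are equal or complex conjugate.
For the converse, we recover $\pm\chi_n(\tau)$ from the cohomology ring of $X'=\tau X$. Put $k=\chi_n(\tau)$.

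There is a fibration $X'\to S=\Gm^2/\mu_n^2$ with fiber $F=\SL_{n+1}/\Gm$, where $\Gm$ has weights $(1,\dots,1,-n)$.
The fiber is simply connected and $H^2(F,\Z)=\Z$, with trivial monodromy.
Also $H^3(F,\Q)=0$, because the second Chern class of this representation of $\Gm$ is nonzero.
Since $S$ has the homotopy type of a $2$-torus, we obtain
\[
\pi_1(X')=\Z^2,\qquad H^2(X',\Z)=\Z\omega\oplus\Z x,\qquad \omega x\ne0\ \text{ in }H^4(X',\Q).
\]
Here $\omega$ generates the image of $\bigwedge^2H^1(X',\Z)$, and $x$ restricts to a generator of $H^2(F,\Z)$.

Let $E$ be the rank $n$ bundle on $X'$ associated with $\tau H\to\GL_n$, and put $y=c_1(E)$.
The bundle $E\oplus(\det E)^{-1}$ comes from a representation of $G$, so it is trivial. Hence $c_2(E)=y^2$.
The bundle $\End E$ is flat with finite monodromy, so $2nc_2(E)=(n-1)y^2$ rationally.
It follows that $y^2=0$ in $H^4(X',\Q)$.

Restricting to $F$, and choosing the sign of $x$, we can write $y=nx+l\omega$ with $l\in\Z$.
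The class $y\bmod n$ is the obstruction to lifting the $\PGL_n$-bundle of $E$ to $\SL_n$.
This bundle is pulled back from a flat bundle on $S$.
On a $2$-torus, the obstruction is the commutator of lifts of the two monodromies.
In $\tau H$, the element $\tau a=a^k$ lies over $(\zeta^k,1)$, and $\tau b=b$ lies over $(1,\zeta^k)$.
So the monodromies are the classes of $a$ and $b^{k'}$, where $kk'\equiv1\pmod n$. Thus $l\equiv\pm k'\pmod n$.
In particular $y$ is primitive.

Rationally we have $\omega^2=y^2=0$ and $\omega y\ne0$.
The primitive classes in $H^2(X',\Z)$ whose square is torsion are therefore $\pm\omega$ and $\pm y$.
The ring structure determines $\pm\omega$, hence also $\pm y$.
The congruence $y\equiv l\omega\pmod n$ then determines $\pm l$, and so $\pm k$, modulo $n$.
\end{proof}

\section{The homeomorphism type and the diffeomorphism type}\label{s:smooth}

In this section we prove Theorem \ref{t:main}(b),(c).
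We twist a product of spheres over a base to which Proposition \ref{p:rigid} applies.

\begin{subsec}\label{ss:lens}
{\em Construction of the spaces $X_k$.}
Let $p$ be an odd prime, $\zeta=\exp(2\pi i/p)$, and $\pi=\Z/p$.
Let $\lambda$ be the character of $\pi$ sending $1$ to $\zeta$, and put $u=c_1(\lambda)\in H^2(\pi,\Z)$.
Fix pairs of integers $(m_1,a_1),\dots,(m_r,a_r)$ with $4\le m_1\le m_i$, $a_1=1$ and $p\nmid a_i$.
Let $\Lambda=S^{2m_1-1}/\pi$ be the lens space defined by $m_1\lambda$.

Apply \S\,\ref{s:aux} with $L=\Z\pi$ and $H=T\rtimes\pi$, using an adapted representation $V$ in which $\pi$ acts by permutation matrices.
Then $Y=\SL_N/T$ and the action of $\pi$ on it are defined over $\Q$.
The group $\widetilde K(\Lambda)$ is a finite $p$-group.
After replacing $V$ by a multiple, we may therefore assume that the flat bundle on $\Lambda$ defined by $V|_\pi$ is trivial.

The quadric $\Sigma_m=\{(x,y)\in\C^m\times\C^m\mid\sum x_jy_j=1\}$ is homogeneous under $\SL_m$.
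The action $z(x,y)=(zx,z^{-1}y)$ of $\mu_p$ commutes with $\SL_m$,
and $(x,y)\mapsto x/|x|$ is a $\mu_p$-equivariant homotopy equivalence onto $S^{2m-1}$.
For $k\in(\Z/p)^\times$, put
\[
X_k=\bigl(Y\times\Sigma_{m_1}\times\dots\times\Sigma_{m_r}\bigr)/\pi,
\]
where $\pi$ acts on $\Sigma_{m_i}$ through $\lambda^{ka_i}$.
This is an affine homogeneous space of $\SL_N\times\prod\SL_{m_i}$ with fundamental group $\pi$, and
\[
\tau X_1=X_{\chi_p(\tau)}.
\]
We also write $u$ for its pullback to $X_k$. The subscript $\R$ denotes the underlying real bundle or representation.
\end{subsec}

\begin{lemma}\label{l:lens}
\begin{enumerate}[\upshape(i)]
\item Every homotopy equivalence $X_1\to X_k$ preserves $u$.
\item For $j<m_1$, the class $u^j$ is nonzero in $H^{2j}(X_k,\F_p)$.
\item In degrees less than $2p-2$, the total Pontryagin class of $X_k$ modulo $p$ is $\prod_i(1+k^2a_i^2u^2)^{2m_i}$.
\item Suppose that $k^{m_i}\equiv1\pmod p$ for all $i$. Then there is a homotopy equivalence $f\colon X_1\to X_k$
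such that $f^*TX_k-TX_1$ is the pullback of
\[
\xi=\sum_i2m_i\bigl(\lambda^{ka_i}-\lambda^{a_i}\bigr)_\R\in\widetilde{KO}(\Lambda)
\]
under the map $X_1\to\Lambda$ given by the factor $\Sigma_{m_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\pi$ is abelian, Proposition \ref{p:rigid} shows that the equivalence is the identity on $\pi_1=\pi$.

(ii) A trivialization of the flat bundle of $V$ on $\Lambda$ can be normalized to have determinant $1$.
It gives a $\pi$-equivariant map $S^{2m_1-1}\to\SL_N\to Y$.
There is also an equivariant map from $S^{2m_1-1}$ to each $\Sigma_{m_i}$, since $\Sigma_{m_i}$ is $(2m_1-2)$-connected.
We obtain a map $\Lambda\to X_k$ inducing the identity of $\pi$. The class $u^j$ is nonzero in $H^{2j}(\Lambda,\F_p)$.

(iii) The tangent bundle of $Y/\pi=\SL_N/H$ is associated with $\Lie\SL_N/\Lie T$.
Stably, it is therefore the negative of the flat bundle of $\Lie T=M\otimes\C$.
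The normal bundle of $\Sigma_m$ in $\C^{2m}$ is equivariantly trivial.
So the stable real tangent bundle of $X_k$ is associated with the virtual representation
\begin{equation}\label{e:tangent}
\sum_i2m_i\bigl(\lambda^{ka_i}\bigr)_\R-(M\otimes\C)_\R
\end{equation}
of $\pi$. The Pontryagin class of $(\lambda^a)_\R$ is $1+a^2u^2$.
As $M\otimes\C$ is twice the regular representation, its Pontryagin class is
$\prod_{a\in\F_p}(1+a^2u^2)^2=(1\pm u^{p-1})^4$. This equals $1$ in degrees less than $2p-2$.

(iv) Represent $k$ by a positive integer. Raising the coordinates to the $k$-th power, and normalizing,
gives an equivariant map from the sphere of $m_i\lambda^{a_i}$ to the sphere of $m_i\lambda^{ka_i}$. Its degree is $k^{m_i}$.
By modifying the map on a free orbit of small balls, we can change the degree by any multiple of $p$ (see \cite[\S\,29]{Co}).
So there is an equivariant map of degree $1$.
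The product of these maps with the identity of $Y$ induces the homotopy equivalence $f$.
The formula for the tangent bundles follows from \eqref{e:tangent}.
\end{proof}

\begin{theorem}\label{t:five}
Take $p=5$, $r=1$ and $(m_1,a_1)=(4,1)$.
The conjugate homogeneous spaces $X_1$ and $X_2$ are homotopy equivalent but not homeomorphic.
\end{theorem}

\begin{proof}
As $2^4\equiv1\pmod5$, they are homotopy equivalent by Lemma \ref{l:lens}(iv).
By (iii), modulo $5$ we have $p_1(X_k)=8k^2u^2$, so
\[
p_1(X_1)=3u^2,\qquad p_1(X_2)=2u^2 .
\]
By (i) and (ii), no homotopy equivalence matches these classes.
But $p_1\bmod5$ is a topological invariant.
Indeed, the only nonzero homotopy group of $\mathrm{TOP}/\OO$ in degrees at most $6$ is $\pi_3=\Z/2$ \cite[Essay V]{KS},
so $p_1\bmod5$ comes from $H^4(B\mathrm{TOP},\F_5)$.
\end{proof}

For the next example we use two classical results.

(A) \emph{The stable equivalence theorem} \cite{Ma,Hi}.
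Let $W$ and $W'$ be total spaces of smooth vector bundles over closed manifolds, with $\dim W=\dim W'$.
Let $f\colon W\to W'$ be a homotopy equivalence such that $f^*TW'-TW$ vanishes in $[W,\BPL]$.
Then $W\times\R^e$ and $W'\times\R^e$ are PL homeomorphic for all large $e$.

(B) \emph{Low homotopy groups of $\BPL$.}
There are exact sequences $0\to\pi_i\BO\to\pi_i\BPL\to\pi_{i-1}(\mathrm{PL}/\OO)\to0$.
The groups $\pi_j(\mathrm{PL}/\OO)$ vanish for $j\le6$ and have orders $28,2,8,6$ for $j=7,8,9,10$.
Moreover $\pi_8\BPL\cong\Z\oplus\Z/4$. See \cite{KM,Wi,Br}.
Consequently, after localization at $7$, the groups $\pi_i\BO$ and $\pi_i\BPL$ with $i\le11$ vanish unless $i=4$ or $8$,
and $\pi_8\BO\to\pi_8\BPL$ is multiplication by $7$ on $\Z_{(7)}$, up to a unit.

\begin{theorem}\label{t:seven}
Take $p=7$, $r=2$, $(m_1,a_1)=(6,1)$ and $(m_2,a_2)=(9,2)$.
For all large $e$, the conjugate homogeneous spaces $X_1\times\AAA^e$ and $X_2\times\AAA^e$
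are homeomorphic but not diffeomorphic.
\end{theorem}

\begin{proof}
These spaces are homogeneous under $\SL_N\times\SL_6\times\SL_9\times\mathbb G_a^e$. We have
\[
\sum_i2m_ia_i^2=84\equiv0,\qquad\sum_i2m_ia_i^4=300\equiv6\pmod7 .
\]
Lemma \ref{l:lens}(iii) and Newton's identity give $p_1(X_k)=0$ and $p_2(X_k)=-3k^4u^4$ modulo $7$. Thus
\[
p_2(X_1)=4u^4,\qquad p_2(X_2)=u^4 .
\]
By Lemma \ref{l:lens}(i),(ii), there is no diffeomorphism, for any $e$.

Since $2^6\equiv2^9\equiv1\pmod7$, Lemma \ref{l:lens}(iv) provides $f\colon X_1\to X_2$ and $\xi\in\widetilde{KO}(\Lambda)$,
where $\Lambda=S^{11}/\pi$.
The manifolds $X_k$ are vector bundles over closed manifolds, by \cite{Mo2}.
By (A), it suffices to prove that $\xi$ vanishes in $[\Lambda,\BPL]$.

The class $\xi$ is the realification of a class in the finite $7$-group $\widetilde K(\Lambda)$. So we may localize at $7$.
Filter the abelian groups $[\Lambda,\BO]$ and $[\Lambda,\BPL]$ by skeleta.
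By (B), each has only two graded pieces, $H^4(\Lambda,\pi_4)$ and $H^8(\Lambda,\pi_8)$, and each piece is isomorphic to $\Z/7$.
For $\BO$ the first piece is detected by $p_1$, since $p_1$ takes the value $\pm2$ on a generator of $\pi_4\BO$.
We have
\[
p_1(\xi)=(2^2-1)\cdot84\,u^2=0 .
\]
So $\xi$ lies in the second piece.
By (B), the map $H^8(\Lambda,\pi_8\BO)\to H^8(\Lambda,\pi_8\BPL)$ is multiplication by $7$ on $\Z/7$, hence zero.
Therefore $\xi$ maps to zero.
\end{proof}

\section{The isomorphism class}\label{s:iso}

In this section we prove Theorem \ref{t:torelli}, which implies Theorem \ref{t:main}(d).

\begin{subsec}
{\em Construction of the spaces $X_P$.}
Let $G=\SL_2^5$. We write its elements as $(x_i\,|\,y_i)_{1\le i\le5}$, where $x_i,y_i\in\C^2$ are the columns.
The upper unipotent subgroup $U=\C^5$ acts on the right by $y_i\mapsto y_i+s_ix_i$.
The diagonally embedded torus $D=\Gm$ acts on the right by $(x_i\,|\,y_i)\mapsto(tx_i\,|\,t^{-1}y_i)$.
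It normalizes every linear subspace of $U$. We have
\[
\Omega:=G/DU=\{[x_1:\dots:x_5]\in\PP^9\mid x_i\ne0\text{ for all }i\}.
\]
Given five distinct points $P=\{p_1,\dots,p_5\}\subset\PP^1(\C)$, choose representatives in $\C^2$.
Let $A\subset U$ be the kernel of the resulting surjection $\C^5\to\C^2$, and put
\[
X_P=X_A=G/DA .
\]
The orbit of $A$ under the monomial matrices determines, and is determined by, the projective equivalence class of $P$.

An element $(g_i)\in\GL_2^5$ acts on the variety $G$ by
\begin{equation}\label{e:lift}
(x_i\,|\,y_i)\longmapsto(g_ix_i\,|\,g_iy_i/\det g_i),
\end{equation}
and $S_5$ acts by permuting the factors.
So every element of $\GL_2^5\rtimes S_5$ induces an isomorphism $X_A\to X_{mA}$ covering its linear action on $\Omega$,
where $m$ is a monomial matrix. Every monomial matrix arises in this way.
Thus, up to isomorphism, $X_P$ depends only on the projective equivalence class of $P$.

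Since $G$ is semisimple and simply connected, $\Pic(X_A)$ is the character group of $DA$.
It is infinite cyclic, generated by the pullback $\mathcal L$ of $\mathcal O_\Omega(1)$.
\end{subsec}

\begin{lemma}\label{l:sections}
We have $H^0(X_A,\mathcal L^{-1})=0$, and $H^0(X_A,\mathcal L)$ is spanned by the ten coordinates of the $x_i$.
\end{lemma}

\begin{proof}
The sections of $\mathcal L^w$ are the regular functions on $G$ that are right invariant under $A$ and have weight $w$ under $D$.
They form a $G$-module under left translation. Let $F$ be a highest weight vector in it.
Then $F$ is a polynomial in the bottom entries $\xi_i,\eta_i$ of $x_i,y_i$,
homogeneous of some degree $d_i$ in each pair $(\xi_i,\eta_i)$.
Having weight $w$, it is homogeneous of some degree $j$ in the $\eta_i$, with $\sum d_i=w+2j$. Write
\[
F=\xi_1^{d_1}\cdots\xi_5^{d_5}\,\Phi(\eta_1/\xi_1,\dots,\eta_5/\xi_5).
\]
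By $A$-invariance, $\Phi$ is a nonzero binary form of degree $j$ on $\C^5/A=\C^2$.
It has degree at most $d_i$ in the $i$-th variable, so it vanishes to order at least $j-d_i$ at $p_i$.
Hence $\sum(j-d_i)\le j$, which gives $2j\le w$.
This is impossible for $w=-1$. For $w=1$ it forces $j=0$, so $F$ is a multiple of some $\xi_i$.
\end{proof}

\begin{theorem}\label{t:torelli-bis}
The spaces $X_P$ are simply connected, of dimension $11$, and pairwise diffeomorphic, and $\tau X_P\cong X_{\tau P}$.
The varieties $X_P$ and $X_{P'}$ are isomorphic if and only if $P$ and $P'$ are projectively equivalent.
The group $\Aut(\C)$ acts faithfully on their isomorphism classes.
\end{theorem}

\begin{proof}
The group $G$ is simply connected and $DA$ is connected of dimension $4$. So $X_A$ is simply connected of dimension $11$.
Clearly $\tau X_A=X_{\tau A}$.
The map $X_A\to\Omega$ is an affine bundle with fiber $U/A$.
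Its associated vector bundle comes from the action of $D$ on $U/A$ by the scalar $t^2$, so it does not depend on $A$.
Any smooth section identifies $X_A$ with the total space of this vector bundle. Hence all the $X_A$ are diffeomorphic.

Let $X_A\to X_{A'}$ be an isomorphism.
By Lemma \ref{l:sections}, $\mathcal L$ is the only generator of the Picard group with a nonzero section,
and its sections define the map to $\Omega\subset\PP^9$.
So the isomorphism covers a projective automorphism of $\PP^9$ preserving $\Omega$.
That automorphism permutes the five subspaces $x_i=0$, so it comes from $\GL_2^5\rtimes S_5$.
Using \eqref{e:lift} and replacing $A$ by a monomial translate, we obtain an isomorphism $\psi\colon X_A\to X_{A'}$ over $\Omega$.

We show that $A=A'$. Since $\psi$ lies over $\Omega$, there is a regular map $s\colon G\to U/A'$ such that
\[
\psi(gDA)=g\,s(g)\,DA' .
\]
For $a\in A$ this gives $s(ga)=s(g)-\bar a$, where $\bar a$ is the image of $a$ in $U/A'$.
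Apply the Reynolds operator for left translation by $G$, which commutes with right translations.
It turns $s$ into a constant $s_0$ with $s_0=s_0-\bar a$.
So $A\subset A'$, and the two spaces are equal because they have the same dimension.
Thus $P$ and $P'$ are projectively equivalent.

Finally, the moduli space of unordered five-point sets in $\PP^1$ is an irreducible affine surface over $\Q$.
Let $J$ be a nonconstant regular function on it, defined over $\Q$.
Then $J$ takes all but finitely many complex values, while any $\tau\ne1$ moves infinitely many complex numbers.
So there is $P$ with $J(\tau P)=\tau J(P)\ne J(P)$. For this $P$ we have $\tau X_P\not\cong X_P$.
\end{proof}

\end{document}
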